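\documentclass[10pt,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\DeclareMathAlphabet{\mathbsf}{OT1}{cmss}{bx}{n}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\rvH}{\mathbsf{H}}
\newcommand{\rvh}{\mathbsf{h}}
\newcommand{\rvM}{\mathbsf{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\veps}{\varepsilon}
\newcommand{\step}[1]{\stackrel{(#1)}{\le}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
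\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Rank Minimization over Finite Fields with Sparse Sensing Matrices:
A Short Proof via Information Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Tan, Balzano
and Draper: random $n\times n$ sensing matrices of density
$\Omega(\frac{\log n}{n})$ recover a low-rank matrix over $\F_q$ from
asymptotically as few measurements as dense ones. The matrices of rank at most
$r$ are covered by $4^n$ classes, in each of which a matrix is determined by
$L=2nr-r^2$ of its entries. Ignoring the other entries turns the union bound
into the expected kernel size of a square random matrix. It follows that, with
$k\ge L$ measurements of density $\delta$, the min-rank decoder errs with
probability at most $4^n e^{q/\delta}(1-\delta)^{k-L}$. The argument has no case
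distinction and no parameter to tune, and it uses neither Fourier transforms nor
entropy estimates. The same inequality shows that a density of $C/n$ suffices
for a large constant $C$, and it gives the correct speed of decay of the
worst-case error probability.
\end{abstract}

\section{Introduction}
This paper revisits the recovery of a low-rank matrix over a finite field from
random linear measurements. An $n\times n$ matrix of rank $r$ has $2nr-r^2$
degrees of freedom. For $r$ proportional to $n$, Tan, Balzano and
Draper~\cite{TBD} showed that this is, to first order, the number of
measurements that are necessary and sufficient. Their main
result~\cite[Theorem~11]{TBD} is that this number remains sufficient when only
an $\Omega(\frac{\log n}{n})$ fraction of the entries of each sensing matrix are
non-zero. We give a simpler proof of that result.

\subsection{Motivations}
For uniformly random sensing matrices, sufficiency is immediate. Each incorrect
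matrix agrees with $k$ measurements with probability $q^{-k}$, and the union
bound finishes the proof. For sparse sensing matrices, this probability depends
on the Hamming distance to the true matrix and can be far larger. The proof
in~\cite[Appendix~E]{TBD} therefore computes it by a discrete Fourier transform,
divides the competitors into near and far ones, and counts the two groups by
different methods. The dividing radius is then chosen, as a function of $n$ and
the density, so that both contributions vanish. Since sparse sensing matrices
are the parity checks of low-density rank-metric codes, it is desirable to have
an analysis that is nearly as direct as the dense one.

\subsection{Main Contributions}
This work makes two contributions.

Firstly, we prove the theorem at full strength by treating all competitors
alike. A low-rank matrix is determined by its entries in a few rows and columns,
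and disregarding its other entries can only make it harder to tell from the true
matrix. After this restriction, the sum over low-rank matrices is dominated by a
sum over a whole vector space. That sum is the expected size of a kernel, so it
can be bounded by linear algebra without examining its terms.
Table~\ref{tab:comp} compares the two proofs.

Secondly, the resulting inequality answers two questions raised
in~\cite[Sec.~VI]{TBD}. The density $\frac{\log n}{n}$ is not the smallest
possible, and at that density the speed $n\log n$ is optimal for the worst-case
unknown matrix.

\begin{table}[t]
\centering
\caption{Comparison of the two proofs}
\label{tab:comp}
\begin{tabular}{|l||l|l|}\hline
 & Proof in \cite{TBD} & This paper\\\hline
One measurement & Fourier transform & Conditioning\\\hline
Near competitors & Entropy bound & One kernel bound\\\cline{1-2}
Far competitors & Cited matrix count & for both\\\hline
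Tuned parameter & Hamming radius & None\\\hline
Density covered & $\Omega((\log n)/n)$ & $C/n$ and above\\\hline
\end{tabular}
\end{table}

\subsection{Related Work}
The closest work is~\cite{TBD} itself, from which we take the model, the theorem
and the initial union bound. Later analyses of compressed sensing with the same
ensemble also group competitors by Hamming distance. Seong and Lee~\cite{SL}
enumerate them by distance, and Li, Bassi and Kieffer~\cite{LBK} obtain a
two-term bound that depends on a dividing radius.

For $q=2$, similar sums occur in the study of sparse hash functions. Bogdanov
and Guo~\cite{BG} expand the collision probability binomially and treat three
ranges of terms, using H\"older's inequality and an entropy estimate. Zhao et
al.~\cite{ZCSE} separate near pairs from far pairs, and Meel and
Akshay~\cite{MA} use isoperimetric inequalities. These results concern arbitrary
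sets and reach smaller densities than ours, by longer arguments.

Our three lemmas are standard in substance, and we prove each in full.
Lemma~\ref{lem:info} is the classical skeleton decomposition (see, e.g.,
\cite{GTZ}). The formula in Lemma~\ref{lem:mono} appears
in~\cite[Lemma~21]{TBD}, and the view of a sparse parity as either zero or
uniform is used in~\cite{BG}. Lemma~\ref{lem:ker} follows from Odlyzko's
argument~\cite{Odl}, in the form that is usual over finite
fields~\cite[Lemma~2.2]{Map}. Much finer results on the rank of these matrices
are due to Bl\"omer, Karp and Welzl~\cite{BKW}. Hashing only a determining set of
coordinates is also familiar from model counting~\cite{IMMV}. There the hash
function is modified, whereas here the restriction occurs only in the analysis.
What we believe to be new is the reduction of sparse rank minimization to the
kernel of a square matrix.

\subsection{Outline of Paper}
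Section~\ref{sec:model} fixes the notation and the model.
Section~\ref{sec:sparse} contains the theorem and its entire proof.
Section~\ref{sec:cons} draws some consequences, and Section~\ref{sec:concl}
concludes.

\section{Problem Setup and Model}\label{sec:model}
In this section, we recall the setting of~\cite{TBD}.

\subsection{Notation}
The prime power $q$ is fixed, logarithms are natural, and
$[n]:=\{1,\ldots,n\}$. Random matrices and vectors are set in sans-serif font.
We write $\|\cdot\|_0$ for the number of non-zero entries and
$\langle\cdot,\cdot\rangle$ for the sum of entrywise products, computed in
$\F_q$. For $\calA,\calB\subset[n]$, the submatrix of $\bZ$ with rows $\calA$
and columns $\calB$ is $\bZ_{\calA,\calB}$. For a set of positions
$\calI\subset[n]^2$, the vector of entries of $\bZ$ in those positions is
$\bZ_{\calI}$.

\subsection{System Model}
The unknown matrix $\bX\in\F_q^{n\times n}$ is deterministic and has rank at
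most $r$, where $1\le r\le n$. We observe
\begin{equation}
\mathsf{y}_a=\langle\rvH_a,\bX\rangle,\qquad a\in[k].
\end{equation}
All entries of the sensing matrices $\rvH_1,\ldots,\rvH_k\in\F_q^{n\times n}$
are independent, with probability mass function (pmf)
\begin{equation}\label{eqn:pmf}
P(h)=\begin{cases}1-\delta, & h=0,\\ \delta/(q-1), & h\ne0.\end{cases}
\end{equation}
We take $0<\delta\le1-1/q$, so that no value has probability greater than
$1-\delta$. The upper bound on $\delta$ holds automatically for large $n$ when
$\delta=o(1)$. The quantities $\bX$, $r$, $k$ and $\delta$ may depend on $n$.

\subsection{Problem Statement}
The {\em min-rank decoder} minimizes $\rank(\bZ)$ over all
$\bZ\in\F_q^{n\times n}$ with $\langle\rvH_a,\bZ\rangle=\mathsf{y}_a$ for every
$a\in[k]$. Let $\calE_n$ be the event that $\bX$ is not the unique minimizer.
Let $\calF(\bX,r)$ be the event that some $\bZ\ne\bX$ of rank at most $r$
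satisfies
\begin{equation}\label{eqn:collide}
\langle\rvH_a,\bZ-\bX\rangle=0\quad\text{for all }a\in[k].
\end{equation}
Since $\bX$ is feasible and has rank at most $r$, we have
$\calE_n\subset\calF(\bX,r)$. It therefore suffices to bound the probability of
the larger event.

\section{Sparse Random Sensing Matrices}\label{sec:sparse}
In this section, we state the theorem, deduce it from a non-asymptotic bound,
and prove that bound.

\subsection{A Sufficient Condition for Recovery}
\begin{theorem}[Sparse achievability {\cite[Theorem~11]{TBD}}]\label{thm:main}
Let $\veps>0$, $r/n\to\gamma\in(0,1]$ and
$\delta\in\Omega(\frac{\log n}{n})\cap o(1)$. Suppose that
\begin{equation}\label{eqn:k}
k>(2+\veps)\gamma(1-\gamma/2)n^2
\end{equation}
for all large $n$. Then $\bbP(\calE_n)\to0$, uniformly over all $\bX$ of rank at
most $r$.
\end{theorem}

By the converse in~\cite[Proposition~2]{TBD}, the constant $2$ in~\eqref{eqn:k}
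cannot be lowered.\footnote{The assumption $\gamma>0$ is implicit in~\cite{TBD}.
At $\gamma=0$, condition~\eqref{eqn:k} would permit $k=1$, and one measurement
misses a matrix with a single non-zero entry with probability $1-\delta$. For
$r=o(n)$, Corollary~\ref{cor:speed} shows that $k\ge\eta n^2$ suffices for any
fixed $\eta>0$.} We obtain the theorem from the following inequality, which
holds for every $n$.

\begin{proposition}[Non-asymptotic error bound]\label{prop:bound}
Let $L:=2nr-r^2$. If $k\ge L$, then
\begin{equation}\label{eqn:bound}
\bbP(\calF(\bX,r))\le4^n\,e^{q/\delta}\,(1-\delta)^{k-L}.
\end{equation}
\end{proposition}

In words, $L$ measurements leave at most $4^ne^{q/\delta}$ candidates on
average, and each further measurement removes a given incorrect candidate with
probability at least $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $L/n^2\to2\gamma(1-\gamma/2)$. Hence there are constants $\eta,c>0$ such
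that $k-L\ge\eta n^2$ and $\delta\ge c\frac{\log n}{n}$ for all large $n$.
By~\eqref{eqn:bound} and $1-\delta\le e^{-\delta}$,
\[
\bbP(\calE_n)\le\exp\Big(n\log4+\frac{qn}{c\log n}-c\eta\,n\log n\Big),
\]
which tends to zero.
\end{proof}

\subsection{Three Elementary Lemmas}
We call $\calI\subset[n]^2$ an {\em information set} for a class $\calZ$ of
matrices if $\bZ\mapsto\bZ_{\calI}$ is injective on $\calZ$. The class need not
be a linear space.

\begin{lemma}[Information sets]\label{lem:info}
The matrices in $\F_q^{n\times n}$ of rank at most $r$ are covered by at most
$4^n$ classes, each of which has an information set of size $L$.
\end{lemma}
\begin{proof}
For each pair $\calA,\calB\subset[n]$ with $|\calA|=|\calB|=s\le r$, form the
class of rank-$s$ matrices $\bZ$ for which $\bZ_{\calA,\calB}$ is invertible.
(For $s=0$, the class is $\{\bzero\}$.) There are at most $4^n$ pairs, and every
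matrix of rank at most $r$ lies in some class. Within a class, the rows indexed
by $\calA$ span the row space, so $\bZ=\bT\bZ_{\calA,[n]}$ for some $\bT$.
Solving for $\bT$ on the columns $\calB$ gives
\[
\bZ=\bZ_{[n],\calB}\,(\bZ_{\calA,\calB})^{-1}\,\bZ_{\calA,[n]}.
\]
The right side involves only $n^2-(n-s)^2\le L$ positions. Any set of $L$
positions containing these is an information set.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\bv$ be a fixed vector with $\|\bv\|_0=d$, and let $\rvh$ have independent
entries with pmf~\eqref{eqn:pmf}. Then
$\theta(d):=\bbP(\langle\rvh,\bv\rangle=0)$ depends on $\bv$ only through $d$,
is non-increasing in $d$, and satisfies $\theta(1)=1-\delta$.
\end{lemma}
\begin{proof}
Put $\rho:=\delta/(1-q^{-1})\in(0,1]$. We may generate $\rvh$ by marking each
position independently with probability $\rho$, filling the marked positions
with independent uniform elements of $\F_q$, and setting the rest to zero. Given
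the marks, $\langle\rvh,\bv\rangle$ is zero if the support of $\bv$ contains no
mark, and is uniform otherwise. Thus
$\theta(d)=q^{-1}+(1-q^{-1})(1-\rho)^d$, and the claims follow.
\end{proof}

\begin{lemma}[Expected kernel size]\label{lem:ker}
For every $L\ge1$,
\begin{equation}\label{eqn:ker}
\sum_{\bu\in\F_q^L}\theta(\|\bu\|_0)^L\le e^{q/\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rvM$ be an $L\times L$ matrix with independent entries of
pmf~\eqref{eqn:pmf}. Since $\bbP(\rvM\bu=\bzero)=\theta(\|\bu\|_0)^L$, the sum
equals $\bbE|\ker\rvM|$. Let $\calD_j$ be the event that column $j$ lies in the
span of the earlier columns. The dimension of the kernel is the number of these
events that occur, so
\[
|\ker\rvM|=\prod_{j=1}^L\big(1+(q-1)\mathbb{I}\{\calD_j\}\big).
\]
Condition on the first $j-1$ columns. A vector in their span is determined by
its entries at the pivots of an echelon basis, of which there are at most $j-1$.
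Once those entries of column $j$ are revealed, $\calD_j$ prescribes the values
of all its other entries. Hence $\calD_j$ has conditional probability at most
$(1-\delta)^{L-j+1}$. Averaging over the columns from last to first, we get
\[
\bbE|\ker\rvM|\le\prod_{i=1}^L\big(1+q(1-\delta)^i\big)\le e^{q/\delta},
\]
because $1+x\le e^x$ and $\sum_{i\ge1}(1-\delta)^i\le1/\delta$.
\end{proof}

\subsection{Proof of the Error Bound}
\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $(\calZ,\calI)$ range over the classes of Lemma~\ref{lem:info}, each paired
with one information set of size $L$. Then
\begin{align*}
\bbP(\calF(\bX,r))
&\step{a}\sum_{\bZ\ne\bX:\,\rank(\bZ)\le r}\theta(\|\bZ-\bX\|_0)^k\\
&\step{b}(1-\delta)^{k-L}\sum_{(\calZ,\calI)}\sum_{\bZ\in\calZ}
   \theta(\|\bZ_{\calI}-\bX_{\calI}\|_0)^L\\
&\step{c}(1-\delta)^{k-L}\,4^n\sum_{\bu\in\F_q^L}\theta(\|\bu\|_0)^L\\
&\step{d}(1-\delta)^{k-L}\,4^n\,e^{q/\delta}.
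\end{align*}
Here $(a)$ is the union bound over the events~\eqref{eqn:collide}, together with
the independence of the sensing matrices. In $(b)$, we apply
Lemma~\ref{lem:mono} to each of the $k$ factors: for $k-L$ of them we use
$\|\bZ-\bX\|_0\ge1$, and for the other $L$ we use
$\|\bZ-\bX\|_0\ge\|\bZ_{\calI}-\bX_{\calI}\|_0$. Summing over all classes then
only adds non-negative terms. Step $(c)$ holds because
$\bZ\mapsto\bZ_{\calI}-\bX_{\calI}$ maps each class injectively into $\F_q^L$,
whether or not $\bX$ belongs to the class. Finally, $(d)$ is
Lemma~\ref{lem:ker}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Consequences and Coding-Theoretic Interpretations}\label{sec:cons}
In this section, we read off some further results from~\eqref{eqn:bound}.

\subsection{The Sparsity Factor and the Speed of Decay}
\begin{corollary}[Density $C/n$ and optimal speed]\label{cor:speed}
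Let $\eta>0$ and $C:=\max\{q,6/\eta\}$. If $k\ge2nr-r^2+\eta n^2$ and
$C/n\le\delta\le1-1/q$, then
\begin{equation}\label{eqn:speed}
e^{-q\delta k}\le\max_{\bX:\,\rank(\bX)\le r}\bbP(\calE_n)
\le e^{-\eta\delta n^2/2}.
\end{equation}
\end{corollary}
Thus $O(n)$ non-zero entries per sensing matrix, on average, are enough in
Theorem~\ref{thm:main}. Moreover, for $k=O(n^2)$, the worst-case error
probability is $e^{-\Theta(\delta n^2)}$. At $\delta=\Theta(\frac{\log n}{n})$,
this shows that the speed $n\log n$ found in~\cite[Sec.~VI]{TBD} cannot be
improved uniformly in $\bX$.
\begin{proof}
The choice of $C$ gives $n\log4+q/\delta\le3n\le\eta\delta n^2/2$, so the upper
bound follows from~\eqref{eqn:bound}. For the lower bound, let $\bX$ be
diagonal, with $r$ ones followed by zeros. With probability $(1-\delta)^k$, the
$(1,1)$ entry of every sensing matrix is zero. In that case, setting the $(1,1)$
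entry of $\bX$ to zero yields a feasible matrix of smaller rank. Finally,
$\log(1-\delta)\ge-\delta/(1-\delta)\ge-q\delta$.
\end{proof}

\subsection{Minimum Rank Distance and Strong Recovery}
Let $\calC$ be the linear rank-metric code of all matrices orthogonal to
$\rvH_1,\ldots,\rvH_k$. Then $\calF(\bzero,r)$ is the event that $\calC$
contains a non-zero codeword of rank at most $r$. This gives the distance and
strong recovery guarantees of~\cite[Sec.~VII]{TBD} in the following form.

\begin{corollary}[Sparse rank-metric codes]\label{cor:codes}
Let $r/n\to\gamma\in(0,1)$ and $n\delta\to\infty$. Each of the following holds
with probability tending to one.
\begin{enumerate}
\item If $k/n^2\to1-R$ and $\gamma<1-\sqrt R$, then every non-zero codeword of
$\calC$ has rank greater than $r$.
\item If $\gamma<1/2$ and $k>(4+\veps)\gamma(1-\gamma)n^2$ for a fixed
$\veps>0$, then the min-rank decoder recovers all matrices of rank at most $r$
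simultaneously.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $n\delta\to\infty$, the right side of~\eqref{eqn:bound} vanishes whenever
$k-L=\Omega(n^2)$. For the first claim, take $\bX=\bzero$ and note that
$L/n^2\to1-(1-\gamma)^2<1-R$. For the second, take $\bX=\bzero$ and replace $r$
by $2r$, so that $L/n^2\to4\gamma(1-\gamma)$. Outside $\calF(\bzero,2r)$,
distinct matrices of rank at most $r$ have distinct measurements, because their
difference has rank at most $2r$.
\end{proof}

\section{Discussion and Conclusion}\label{sec:concl}
We have derived the sparse achievability theorem of~\cite{TBD} from a single
chain of four inequalities. Rank enters only through Lemma~\ref{lem:info}. The
same proof therefore applies to any family of vectors that is covered by $K$
classes with information sets of size $L$, with $K$ in place of $4^n$.

The factors $4^n$ and $e^{q/\delta}$ make~\eqref{eqn:bound} uninformative when
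$\delta=o(1/n)$ and $k=O(n^2)$. This range lies outside Theorem~\ref{thm:main},
and we do not claim that $1/n$ is the threshold. The binary hashing results
in~\cite{BG,ZCSE} point instead to the order $\frac{\log n}{n^2}$. Also, the
lower bound in~\eqref{eqn:speed} uses a very sparse unknown matrix. It would be
interesting to determine the reliability function of the sparse ensemble for a
typical matrix of rank~$r$.

\end{document}
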